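# A short proof that Gardam's $\tilde A_2$ lattice does not have unique products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardam announced in 2021 that the torsion-free group $\Gamma=\langle a,b\mid aba^2b^{-1}a^2b^{-2},\ ab^3ab^4a^{-1}b\rangle$ does not have unique products. Mian and Siddique proved this by a machine check of 896 certificates, for sets of sizes 32 and 28. We give an elementary proof that takes less than a page and needs no computer. Substituting one defining relation into the other gives a new relator. The prefixes of the old and new relators then give the required sets, of sizes 17 and 28.

## 1. Introduction

A group $G$ has *unique products* if, for all finite nonempty $A,B\subseteq G$, some element of $AB$ can be written in exactly one way as $uv$ with $u\in A$ and $v\in B$. Let

$$\Gamma=\langle\, a,b \mid aba^2b^{-1}a^2b^{-2},\ \ ab^3ab^4a^{-1}b\,\rangle .$$

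**Theorem.** *The torsion-free group $\Gamma$ does not have unique products. More precisely, there are $A,B\subseteq\Gamma$ with $|A|=17$ and $|B|=28$ such that every element of $AB$ has at least two representations.*

### Previous results

The first torsion-free groups without unique products are due to Rips and Segev [RS] and Promislow [P]. Gardam announced in lectures in 2021 that $\Gamma$, an $\tilde A_2$ lattice with property (T), is another example [G].

The only written proof we know is that of Mian and Siddique [MS], which is checked in Lean. They found sets of sizes 32 and 28 by a SAT search and certified a second representation for each of the 896 products. Their certificates contain 970 conjugates of relators in all, up to 55 in a single certificate. They take torsion-freeness from Gardam.

### What is new

Section 2 proves the failure of unique products directly from the presentation and quotes no other result. It replaces the 896 certificates by one substitution and a short lemma about two relators.

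Section 3 shows that the resulting sets have sizes 17 and 28, so the witness is also smaller. We do not claim that it is minimal. For completeness, Section 4 verifies torsion-freeness by the standard curvature argument. Section 5 shows that the same proof accounts for the exact witness of [MS].

### Credit for ideas

We found the two relators by studying the word lists in [MS]. Forcing repeated products with labelled graphs, built from runs of one generator joined by edges of another, goes back to Rips and Segev [RS]; see also Steenbock [S]. Conditions on outgoing labels or links also appear in recent constructions such as [D] and [E, §9]. We claim no novelty for that general principle. The point here is that two cycles suffice, and that both can be read off Gardam's presentation.

## 2. Failure of unique products

**Lemma.** *Let $b$ and $d$ be nonidentity elements of a group $G$. Suppose that the words*

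$$U=db^{-k_1}\,db^{-k_2}\cdots db^{-k_m},\qquad V=db^{\,l_1}\,db^{\,l_2}\cdots db^{\,l_n}$$

*both represent $1$, where $m$, $n$ and all $k_i$, $l_j$ are positive integers. Let $X$ and $Y$ be the sets of elements represented by the prefixes of $U$ and of $V$, read letter by letter. Then no element of $X\cdot Y^{-1}$ is uniquely represented.*

*Proof.* Since $U$ represents $1$, it traces a closed path through the elements of $X$. If this path arrives at $x$ by the letter $p$ and leaves by the letter $q$, then $xp^{-1}$ and $xq$ lie in $X$. The same holds for $V$ and $Y$.

Neither word contains $dd$, even when read cyclically. So the possible pairs $(p,q)$ are $(b^{-1},b^{-1})$, $(b^{-1},d)$, $(d,b^{-1})$ for $U$, and $(b,b)$, $(b,d)$, $(d,b)$ for $V$. The corresponding sets $\{p^{-1},q\}$ are

$$
\begin{array}{llll}
\text{for } X:\quad & \{b,\,b^{-1}\},\quad & \{b,\,d\},\quad & \{b^{-1},\,d^{-1}\};\\[3pt]
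\text{for } Y:\quad & \{b,\,b^{-1}\},\quad & \{b^{-1},\,d\},\quad & \{b,\,d^{-1}\}.
\end{array}
$$

Every set in the first row meets every set in the second. Hence, for any $x\in X$ and $y\in Y$, there is $s\in\{b^{\pm1},d^{\pm1}\}$ with $xs\in X$ and $ys\in Y$. Then

$$x\cdot y^{-1}=(xs)\cdot(ys)^{-1},$$

and these two representations differ because $s\ne1$. $\square$

The lemma does not require different prefixes to represent different elements.

**Proof that $\Gamma$ does not have unique products.** Put $d=ab^2$. On substituting $a=db^{-2}$, the two defining relations become

$$U:=db^{-1}\,db^{-2}\,db^{-3}\,db^{-2}\,db^{-4}=1 \tag{1}$$

and $dbdb^4d^{-1}b=1$, that is,

$$d=b\,(dbd)\,b^4. \tag{2}$$

By (2), we have $db^{-k}=b\,(db\,db^{5-k})\,b^{-1}$ for every $k$. Apply this to each of the five factors of (1), and cancel the conjugating $b$. This gives

$$V:=(db\,db^4)(db\,db^3)(db\,db^2)(db\,db^3)(db\,db)=1. \tag{3}$$

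The words $U$ and $V$ have the forms required by the lemma.

Finally, $b\mapsto1$, $d\mapsto1$ defines a homomorphism $\Gamma\to\mathbb Z/7$, since (1) becomes $5-12\equiv0$ and (2) becomes $1\equiv8$. So neither $b$ nor $d$ is the identity in $\Gamma$. By the lemma, the finite nonempty sets $A=X$ and $B=Y^{-1}$ have no unique product. $\square$

## 3. The sizes of the sets

The words $U$ and $V$ have 17 and 28 letters. In each, the empty prefix and the whole word represent the same element. It therefore suffices to show that the nonempty prefixes of each word represent distinct elements.

Give $b$ weight $1$ and $d$ weight $-6$. Then $U$ has weight $-42$, and both sides of (2) have weight $-6$. So weight modulo 42 is well defined on $\Gamma$. This is the homomorphism $\psi$ of [MS].

The weights of the nonempty prefixes of $U$ decrease strictly from $-6$ to $-42$. The weights of the nonempty prefixes of $V$ run once through the disjoint integer intervals

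$$
\begin{gathered}
{}[-6,-5],\quad[-11,-7],\quad[-13,-12],\quad[-18,-15],\quad[-21,-20],\\
[-26,-24],\quad[-30,-29],\quad[-35,-32],\quad[-38,-37],\quad[-43,-42].
\end{gathered}
$$

In each case the weights are distinct integers differing by less than 42, so they are distinct modulo 42. Hence $|A|=17$ and $|B|=28$.

## 4. Torsion-freeness

Gardam described a classifying space for $\Gamma$ made of seven triangles [G]. We verify such a description, using a triangle presentation of the kind studied in [CMSZ].

Consider the group with generators $g_0,\dots,g_6$ and relators

$$g_3g_3g_1,\quad g_3g_4g_0,\quad g_2g_4g_1,\quad g_6g_1g_0,\quad g_5g_2g_0,\quad g_5g_5g_4,\quad g_6g_6g_2 .$$

Write $a=g_4$ and $b=g_3$. The first five relators successively eliminate the other generators:

$$g_1=b^{-2},\quad g_0=a^{-1}b^{-1},\quad g_2=b^2a^{-1},\quad g_6=bab^2,\quad g_5=ba^2b^{-2}.$$

The last two relators become $ba^2b^{-1}a^2b^{-2}a$ and $bab^3ab^4a^{-1}$. These are cyclic permutations of the defining relators of $\Gamma$. So the presentation complex $K$ of this seven-relator presentation has fundamental group $\Gamma$.

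Make each 2-cell of $K$ a unit equilateral triangle. The link of the single vertex is a bipartite graph with edges of length $\pi/3$. It has one edge from the terminal end of $g_i$ to the initial end of $g_j$ for each place where $g_j$ cyclically follows $g_i$ in a relator:

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $j$ | 3, 5, 6 | 0, 2, 3 | 0, 4, 6 | 1, 3, 4 | 0, 1, 5 | 2, 4, 5 | 1, 2, 6 |

These triples are the lines of a Fano plane. No triple has a repeated entry, and no two triples share two entries. So every embedded cycle in the link has at least six edges, and hence length at least $2\pi$.

We now use two standard facts from [BH].

- If every embedded cycle in every vertex link of a finite connected piecewise Euclidean 2-complex has length at least $2\pi$, then its universal cover is a complete CAT(0) space (II.5.2, II.5.6 and II.4.1).
- A finite group of isometries of a complete CAT(0) space fixes a point (II.2.8).

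Since $\Gamma$ acts freely by isometries on the universal cover of $K$, it is torsion-free. This completes the proof of the theorem. $\square$

## 5. The witness of Mian and Siddique

This section is not needed for the theorem. Write $\bar a=a^{-1}$, $\bar b=b^{-1}$ and $w[i,j]=\{wb^i,\dots,wb^j\}$. Put $X'=a\bar b^2X$ and $Y'=\bar b\bar ab\,Y$. Reading along $U$ and using the first defining relation gives

$$X'=\bar ab\bar a^2[0,1]\ \cup\ \bar ab\bar a[0,2]\ \cup\ \bar a[0,3]\ \cup\ 1[0,2]\ \cup\ a[-2,2].$$

For $V$, read the first eight blocks $db^l$ forwards, using $ab^3a=\bar ba\bar b^4$, and read the last two backwards from the end. This gives

$$
\begin{aligned}
Y'={}&\bar b\bar aba[2,3]\ \cup\ 1[-3,1]\ \cup\ ba[2,3]\ \cup\ a[-2,1]\ \cup\ aba[2,3]\ \cup\ a^2[-2,0]\\
&\cup\ a^3[2,3]\ \cup\ a^2\bar ba[-2,1]\ \cup\ \bar b\bar a\bar b^2\bar a[-1,0]\ \cup\ \bar b\bar a[0,1].
\end{aligned}
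$$

Compare these with the lists in [MS, Appendix A], using the defining relations in the forms $aba^2=b^2\bar a^2b$ and $\bar b\bar abab^3=\bar b^5\bar a$. Their 32-element set is $X'\cup abaX'$, and their 28-element set is $(Y')^{-1}$.

The absence of unique products is preserved by translating the first set on the left or the second on the right. It is also preserved by taking a union of first sets against a fixed second set. So Section 2 also shows that none of the 896 products in [MS] is unique.

## References

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

[CMSZ] D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa, Groups acting simply transitively on the vertices of a building of type $\tilde A_2$, I, *Geom. Dedicata* 47 (1993), 143–166.

[D] *Failure of direct finiteness for group algebras in every odd characteristic*, arXiv:2610.22536 (2026).

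[E] *Exotic torsion-free hyperbolic groups from a new model of random groups I: Kaplansky's conjectures, non-soficity and non-residual finiteness*, arXiv:2612.02155 (2026).

[G] G. Gardam, lectures on the Kaplansky conjectures at the Global Noncommutative Geometry Seminar (17 September 2021) and at Geometry and Topology Online, Warwick (25 November 2021), as reported in [MS].

[MS] I. Mian and S. Siddique, *A machine-checked proof that Gardam's $\tilde A_2$ lattice does not have unique products*, arXiv:2609.22380 (2026).

[P] S. D. Promislow, A simple example of a torsion-free, non unique product group, *Bull. London Math. Soc.* 20 (1988), 302–304.

[RS] E. Rips and Y. Segev, Torsion-free group without unique product property, *J. Algebra* 108 (1987), 116–126.

[S] M. Steenbock, Rips–Segev torsion-free groups without the unique product property, *J. Algebra* 438 (2015), 337–378.
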